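# The universal blow-up law for the Keller–Segel equation with a drift issued from the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calvez and Meunier proved that solutions of $n_t=n_{xx}+n(t,0)n_x$ on the half-line, with zero flux, are global when the mass satisfies $M\le1$, and blow up when $M>1$ and the datum is nonincreasing. We determine how every solution with $M>1$ blows up, with no monotonicity, moment or genericity assumption. The rate is given by one explicit function, independent of the datum, to all orders in $1/\log|\log(T-t)|$ and with a nearly optimal remainder. A single formula gives the density, with small relative error, in a full space-time neighbourhood of the singularity.

## 1. Introduction

Consider
$$
n_t=n_{xx}+a(t)n_x\quad(x>0),\qquad n_x(t,0)+a(t)^2=0,\qquad a(t):=n(t,0).\tag{1}
$$
Throughout, the datum $n_0\ge0$ is continuous on $[0,\infty)$ and has mass $M=\int_0^\infty n_0\in(0,\infty)$. We write $T$ for the maximal existence time of the classical solution (Section 2).

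### Known results

Calvez and Meunier [CM] considered data with finite first moment. They proved global existence for $M\le1$, and blow-up for $M>1$ when $n_0$ is nonincreasing; see also [CHMV]. Lepoutre, Meunier and Muller [LMM] removed the monotonicity assumption and bounded $T$. They posed the blow-up profile as an open question. Variants on bounded domains are treated in [MS].

The primitive of $n$ solves the supercooled Stefan problem, with interface $s(t)=\int_0^ta$. For that problem Herrero and Velázquez [HV] derived asymptotics near blow-up. Their generic regime is
$$s(T)-s(t)\sim2\sqrt{(T-t)\log|\log(T-t)|},$$
with final undercooling approximately $1+1/(2\log|\log x|)$ at distance $x$ from the interface. This leading-order law is due to them. (I quote it without having the full text of [HV] at hand. No proof below relies on it.)

More recent work establishes continuation, uniqueness and regularity for the Stefan problem [DNS, Mu, BH]. Muñoz [Mu] classifies the free boundary points, but leaves aside the sharp behaviour before a jump. Classification theorems for related equations were obtained for radial melting in [KW] and for the radial planar Keller–Segel system in [BC].

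### The result

Let $D(u)=e^{-u^2}\int_0^ue^{p^2}dp$ be Dawson's function, so that $D'=1-2uD$. Put
$$
g(u)=2uD(u)-1\sim\sum_{j\ge1}\frac{(2j-1)!!}{(2u^2)^j}\qquad(u\to\infty).
$$
This classical expansion can be differentiated termwise. Fix $u_0>0$ such that $g>0$ and $g'<0$ on $[u_0,\infty)$, and define
$$
\Theta(u)=-2\sqrt\pi\int_{u_0}^u\frac{g'(p)e^{p^2}}{p}\,dp,\qquad \Lambda=\Theta^{-1}.
$$
Repeated integration by parts gives a full asymptotic series for $\Theta$. In particular,
$$
\Theta(u)=\sqrt\pi\,\frac{e^{u^2}}{u^5}\Big(1+\frac{11}{2u^2}+O(u^{-4})\Big),\qquad \Lambda(\tau)^2\sim\log\tau,\qquad(\Lambda^2)'(\tau)\sim\frac1\tau.\tag{2}
$$
Finally, set
$$
F(y)=e^{y^2}\operatorname{erfc}y=\frac2{\sqrt\pi}\int_0^\infty e^{-u^2-2uy}du,\qquad
S(r,x;\lambda)=\frac{\lambda e^{-\lambda^2}}{2\sqrt r}\,F\Big(\frac{x}{2\sqrt r}-\lambda\Big).
$$

**Theorem.** *We have $T<\infty$ if and only if $M>1$. For every datum with $M>1$ the following statements hold, with constants depending on the datum.*

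**(a) Rate.** *The function $\sqrt{T-t}\,n(t,0)$ is nondecreasing near $T$. With $\tau=\log\frac1{T-t}$,*
$$
(T-t)\,n(t,0)^2=\Lambda(\tau)^2+O\Big(\frac{\log^4\tau}{\tau}\Big).
$$
*The same formula holds for $(s(T)-s(t))^2/(4(T-t))$.*

**(b) Space-time profile.** *With $\ell=\log\frac1{T-t+x^2}$, uniformly for $t<T$ and $x\ge0$ as $(t,x)\to(T,0)$,*
$$
n(t,x)=S\big(T-t,x;\Lambda(\ell)\big)\Big(1+O\Big(\frac{\log^4\ell}{\ell}\Big)\Big).
$$

**(c) Final state.** *The limit $n_*(x)=\lim_{t\to T}n(t,x)$ exists for $x>0$ and has mass $M-1$. Moreover,*
$$
\big\|n(t,\cdot)-a(t)e^{-a(t)x}-n_*\big\|_{L^1}\to0\quad(t\to T),\qquad
n_*(x)\sim\frac1{2x\,|\log x|\,(\log|\log x|)^2}\quad(x\to0).
$$

**(d) Optimality.** *There is no function $G$ such that $(T-t)n(t,0)^2=G(\tau)+o(1/\tau)$ for all solutions of a given mass $M>1$.*

The remainder in (a) is smaller than every power of $1/L$, where $L=\log\tau=\log|\log(T-t)|$. Inverting the series for $\Theta$ therefore gives the rate to all orders, with coefficients that depend on neither $n_0$ nor $M$. The first terms are
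$$
(T-t)\,n(t,0)^2=L+\frac52\log L-\frac12\log\pi+\frac{25\log L-5\log\pi-22}{4L}+O\Big(\frac{\log^2L}{L^2}\Big).
$$

### What is new

The dichotomy is essentially known and comes out of the proof as a by-product. The contribution is the description (a)–(d). It shows that the regime of [HV] is the only one for (1), and that it governs the velocity $n(t,0)$ itself. It also goes beyond leading order. To my knowledge, the all-orders law, its nearly optimal remainder and the uniform profile (b) were not previously proved for any solution. Parts (b) and (c) answer the question of [LMM].

The key observation is that $(\log n)_{xx}$ solves a Riccati-type parabolic equation with a homogeneous Neumann condition. Studying this quantity is in the spirit of Li and Yau [LY], and we count its sign changes following Sturm and Matano [Ma]. This gives the monotonicity in (a). Exact moment identities then reduce the dynamics to an ordinary differential equation.

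Below, $c$ and $C$ are positive constants that may depend on the solution. We write $f_1\asymp f_2$ when $cf_2\le f_1\le Cf_2$.

## 2. Preliminaries

A *solution* is a nonnegative function $n\in C([0,T)\times[0,\infty))\cap C([0,T);L^1)$ that is $C^{1,2}$ for $t>0$, $x\ge0$ and satisfies (1). Set
$$
\Gamma(t,z)=\frac{e^{-z^2/4t}}{\sqrt{4\pi t}},\qquad K=-\Gamma_z=\frac z{2t}\Gamma,\qquad V(t,z)=\int_0^{(z-s(t))_+}n(t,x)\,dx .
$$
Let $V_0=V(0,\cdot)$, and let $H(t,\cdot)=\Gamma(t,\cdot)*n_0$, with $n_0$ extended by zero.

### Local theory

We recall the classical reduction of a Stefan problem to a Volterra equation [F, Ch. 8]. By (1),
$$
V_t-V_{zz}=-a(t)\,\delta_{z=s(t)}\tag{3}
$$
in the sense of distributions. Hence
$$
V(t,z)=(\Gamma(t,\cdot)*V_0)(z)-\int_0^ta(t')\Gamma(t-t',z-s(t'))\,dt'.\tag{4}
$$
In particular, mass is conserved and $0\le V\le M$. Differentiating gives, for $x>0$,
$$
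n(t,x)=H(t,x+s(t))+\int_0^ta(t')K\big(t-t',x+s(t)-s(t')\big)\,dt'.\tag{5}
$$
The jump relation for heat potentials says that, as $x\to0^\pm$, this integral tends to its value at $x=0$ plus $\pm a(t)/2$. Thus
$$
a(t)=2H(t,s(t))+2\int_0^ta(t')K\big(t-t',s(t)-s(t')\big)\,dt'.\tag{6}
$$

On bounded sets of continuous functions $a\ge0$, the kernel in (6) is nonnegative. Both the kernel and its Lipschitz constant with respect to $a$, in the supremum norm, are $O((t-t')^{-1/2})$. Also $H_z=O(t^{-1/2})$ locally, and $2H(t,s(t))\to n_0(0)$ as $t\to0$. The contraction principle gives a unique maximal continuous solution $a\ge0$ of (6), and **$a$ is unbounded if $T<\infty$.**

Conversely, given this $a$, define $V$ by (4). The jump relation gives $V_z(t,s(t)-)=0$ and $V_z(t,s(t)+)=a(t)$. The maximum principle for $V_z$ then shows that $V=0$ for $z\le s(t)$. So $N(t,x)=V(t,x+s(t))$ satisfies
$$N_t=N_{xx}+aN_x,\qquad N(t,0)=0,\qquad a=N_x(t,0).$$
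Boundary $L^p$ estimates show that $a$ is Hölder continuous for $t>0$. Each application of the Schauder estimates then gains half a derivative for $a$. Hence $n=N_x$ is smooth for $t>0$, $x\ge0$, and solves (1). It attains its datum continuously by (5), and it is positive for $t>0$ by (5) and (6).

### Moment identities

Put $E=V-\mathbf 1_{\{z>s(t)\}}$. Then (3) reads $E_t=V_{zz}$. If $\phi_t+\phi_{zz}=0$ and $\phi$ decays rapidly, with its derivatives, as $z\to+\infty$, it follows that
$$
\frac d{dt}\int E\phi\,dz=-\phi_z(t,s(t)),\qquad \frac d{dt}\int V\phi\,dz=-a(t)\phi(t,s(t)).\tag{7}
$$
The next lemma uses the well-known choice of exponential test functions; compare [BH].

**Lemma 1.** *If $M>1$, then $T<\infty$. For any $M$, if $T<\infty$, then $s_*:=s(T-)<\infty$.*

*Proof.* For $\xi>0$ let $I(t)=\int Ee^{-\xi z-\xi^2t}dz$. By (7) and the bound $|E|\le M+1$,
$$0<I'\le\xi,\qquad |I(t)|\le(M+1)\xi^{-1}e^{-\xi s(t)-\xi^2t}.$$
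If $M>1$, then $I(0)>0$ for small $\xi$. So $\xi s(t)+\xi^2t$ is bounded, which gives both claims.

Suppose $M\le1$, $T<\infty$ and $s_*=\infty$. Then $I(T-)=0$, so $\int_0^\infty(1-V_0)e^{-\xi z}dz\le\xi T$. This fails as $\xi\to0$, because $1-V_0$ is nonnegative and not identically zero. ∎

**From now on we assume only that $T<\infty$.** We will see in Section 4 that this forces $M>1$.

By (5), $n$ extends continuously to $t=T$, $x>0$, with a positive limit $n_*$. For each $x_0>0$, the function $n$ and all its $x$-derivatives are bounded on $[T/2,T]\times[x_0,\infty)$.

### Similarity variables

Define
$$
r=T-t,\quad\tau=-\log r,\quad y=\frac{z-s_*}{2\sqrt r},\quad b(\tau)=\sqrt r\,a(t),\quad\mu(\tau)=\frac{s_*-s(t)}{2\sqrt r}.
$$
Then
$$
\mu(\tau)=\frac12\int_0^\infty e^{-u/2}b(\tau+u)\,du,\qquad b=\mu-2\mu'.\tag{8}
$$
Let $v(\tau,y)=V(t,z)$ and $P=v_y\ge0$. On $y>-\mu$,
$$
v_\tau=\mathcal Av:=\tfrac14v_{yy}-\tfrac y2v_y,\qquad v(\tau,-\mu)=0,\qquad P(\tau,-\mu)=2b,\qquad\int_{-\mu}^\infty P\,dy=M.\tag{9}
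$$
Write $\gamma(y)=\pi^{-1/2}e^{-y^2}$ and $\Phi(y)=\int_y^\infty\gamma$. Define
$$
\varepsilon(\tau)=\int_{-\mu}^\infty(v-1)\gamma\,dy,\qquad m(\tau)=\int_{-\mu}^\infty P\gamma\,dy=\int_{-\mu}^\infty2yv\gamma\,dy.
$$
Both functions are bounded. Apply the first identity in (7) with $\phi=\Gamma(r,z-s_*)$, and the second with $\phi=K(r,z-s_*)$. This gives
$$
\varepsilon'=-\tfrac12\mu\gamma(\mu),\qquad m'+\tfrac12m=b\mu\gamma(\mu).\tag{10}
$$

## 3. Monotonicity of the rescaled rate

**Lemma 2.** *For large $\tau$, the functions $b$ and $\mu$ are nondecreasing and satisfy $b\le\mu$. Both tend to infinity. For $t$ near $T$,*
$$
a\,e^{-ax-Cx^2}\le n(t,x)\le a\qquad(0\le x\le1).\tag{11}
$$

*Proof.* **Step 1: a Neumann problem.** Let $f=\log n$ and $k=f_{xx}$. Then
$$f_t=k+f_x^2+af_x,\qquad f_x(t,0)=-a.$$
Evaluating at $x=0$ gives $a'/a=k(t,0)$. Next, $f_{xt}=k_x+(2f_x+a)k$. At $x=0$ this reads $-a'=k_x-ak$, so $k_x(t,0)=0$. One more differentiation gives
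$$
k_t=k_{xx}+(2f_x+a)k_x+2k^2,\qquad k_x(t,0)=0.
$$
Since $k(t,1)$ is bounded on $[T/2,T)$, the minimum principle gives $k\ge-C$ on $[T/2,T)\times[0,1]$. Integrating twice in $x$ proves the lower bound in (11).

The function $w=k-\frac1{2r}$ satisfies
$$
w_t=w_{xx}+(2f_x+a)w_x+\Big(2k+\frac1r\Big)w,\qquad w_x(t,0)=0,\qquad w(t,0)=\frac d{dt}\log b.\tag{12}
$$
Moreover, $w(t,1)<0$ for $t$ near $T$.

**Step 2: $b$ is eventually monotone.** Suppose not. Then $w(t,0)$ takes both signs arbitrarily near $T$. Choose $t_0>0$ such that $w(t_0,0)\ne0$ and $w(\cdot,1)<0$ on $[t_0,T)$. Choose $t_0<t_1<t_2<\dots<T$ with $(-1)^jw(t_j,0)>0$ for $j\ge1$.

Let $O_j$ be the component of $\{w\ne0\}$ in $[t_0,t_j]\times[0,1]$ that contains $(t_j,0)$. We claim that $O_j$ meets $\{t=t_0\}$.

If it does not, it also misses the side $\{x=1\}$, because that side lies in $\{w<0\}$ and reaches $t=t_0$. The function $e^{-Bt}(1+x)|w|$ then attains its positive maximum over $\overline{O_j}$ at a point of $O_j$ with $t>t_0$ and $x<1$. This point is not on $x=0$, where the $x$-derivative of the function is positive. For large $B$ it cannot have $0<x<1$ either, because the coefficients in (12) are bounded on the rectangle. This proves the claim.

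So an arc in $O_j$ joins $(t_j,0)$ to some point $(t_0,x_j)$. Consecutive arcs are disjoint, since $w$ has opposite signs on them. Two arcs in a rectangle must meet if their endpoints interlace on its boundary. Therefore $x_j<x_{j+1}$ for all $j$, and $w(t_0,\cdot)$ has infinitely many zeros in $[0,1]$.

However, $n(t_0,\cdot)$ is a translated time slice of a positive solution of the heat equation. Hence $w(t_0,\cdot)$ is real analytic on $(0,\infty)$. It is also nonzero near $x=0$. This is a contradiction.

**Step 3: the limit is infinite.** Let $b_\infty\in[0,\infty]$ be the limit of $b$. By (8), $\mu\to b_\infty$. Since $\varepsilon$ is bounded, (10) excludes $0<b_\infty<\infty$.

Suppose $b_\infty=0$. Given $\delta>0$, we have $a\le\delta r^{-1/2}$ on some interval $[t_\delta,T)$. On that interval,
$$s(t)-s(t')\le2\delta(t-t')(T-t')^{-1/2}\qquad(t'<t).$$
So (6) gives
$$
a(t)\le C_\delta+\delta\int_{t_\delta}^t\frac{a(t')\,dt'}{\sqrt{(T-t')(t-t')}}.
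$$
We have $\int_r^\infty\rho^{-5/8}(\rho-r)^{-1/2}d\rho=C_0r^{-1/8}$ with an absolute constant $C_0$. Choose $\delta\le1/(2C_0)$. Taking the supremum of $r^{1/8}a$ over compact subintervals of $[t_\delta,T)$ gives $a\le Cr^{-1/8}$.

It follows that $s(t)-s(t')\le C(t-t')(T-t')^{-1/8}$. Now (6) gives
$$a(t)\le C+C\int_0^t(t-t')^{-3/4}dt'\le C,$$
which contradicts $T<\infty$.

Thus $b$ eventually increases to infinity, and (8) gives the claims about $\mu$. The function $a=b/\sqrt r$ also eventually increases to infinity, while $n(t,1)$ stays bounded. The maximum principle now gives the upper bound in (11). ∎

Since $s_*-s(t)\to0$, the bounds (11) imply, for large $\tau$,
$$
c\,b\,e^{-2b(y+\mu)}\le P(\tau,y)\le2b\qquad(-\mu\le y\le0).\tag{13}
$$

## 4. The order of magnitude

We first compare $1+\varepsilon$ with point values of $v$. We have $\int_{\mathbb R}v\gamma=1+\varepsilon-\Phi(\mu)$. For $0\le R\le\mu$, Fubini's theorem gives
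$$
\int_{\mathbb R}v\gamma\,dy-v(\tau,-R)=\int_{-R}^\infty P\,\Phi(y)\,dy-\int_{-\mu}^{-R}P\,\Phi(-y)\,dy .
$$
Since $\Phi\le C\gamma$ on $[0,\infty)$, it follows that
$$
|1+\varepsilon(\tau)-v(\tau,-R)|\le Ce^{R^2}m(\tau)+\Phi(\mu).\tag{14}
$$

**Lemma 3.** *For large $\tau$, we have $\varepsilon\asymp\mu^{-2}$ and $\mu^2\asymp\log\tau$. In particular, $M>1$.*

*Proof.* **Lower bound for $\varepsilon$.** Use the first identity in (7) with $\phi=\Phi((z-s_*)/(2\sqrt r))$. The quantity
$$\int E\phi\,dz=2\sqrt r\int_{-\mu}^\infty(v-1)\Phi\,dy$$
is $O(s_*-s(t)+\sqrt r)$, so it tends to zero as $t\to T$. Its $t$-derivative is $\gamma(\mu)/(2\sqrt r)$. Integrating up to $T$ and using the monotonicity of $\mu$, we obtain
$$
\int_{-\mu}^\infty(v-1)\Phi\,dy\ge-\tfrac12\gamma(\mu).
$$
Let $\Psi(y)=(y+\mu)\Phi(y)-\frac12\gamma(y)$, so that $\Psi'=\Phi-\mu\gamma$. Integration by parts gives
$$
\int_{-\mu}^\infty P\Psi\,dy=-\tfrac12\gamma(\mu)+\mu\varepsilon-\int_{-\mu}^\infty(v-1)\Phi\,dy\le\mu\varepsilon .
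$$
The ratio $\Phi/\gamma=\frac{\sqrt\pi}2F$ is decreasing. So $\Psi$ first increases and then decreases to zero. Hence $\Psi\ge\Psi(-\mu)=-\gamma(\mu)/2$ on $[-\mu,\infty)$.

On the interval $\frac1{2b}\le y+\mu\le\frac1b$, we have $P\ge cb$ by (13). Since $b\le\mu$, we also have there
$$\Psi\ge\frac1{4b}-\frac12\gamma(\mu-1)\ge\frac1{8b}.$$
Therefore $\mu\varepsilon\ge c/b-M\gamma(\mu)/2$, and so
$$
\varepsilon\ge c\mu^{-2}.\tag{15}
$$
Since $v\le M$, the positivity of $\varepsilon$ forces $M>1$. By (10) and (15),
$$
0<(1/\varepsilon)'\le C\mu^5\gamma(\mu)\longrightarrow0.\tag{16}
$$

**Upper bound for $\varepsilon$.** Fix a nonnegative $\zeta\in C_c^\infty((-1,0))$ with integral one. Given $t$ and $1\le R\le\mu$, put $d=2R\sqrt r$ and $\phi(z)=\zeta((z-s_*)/d)$.

Test $E_t=V_{zz}$ against this fixed function over the time interval $(t,T)$. The integral $\int E\phi\,dz$ vanishes at times close to $T$. Since $V$ is nondecreasing in $z$,
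$$
d\,\big(v(\tau,-R)-1\big)\le\int E(t,z)\phi(z)\,dz\le\frac{Mr\|\zeta''\|_{L^1}}d .
$$
Thus $v(\tau,-R)\le1+CR^{-2}$. With (14), this gives
$$
\varepsilon(\tau)\le CR^{-2}+Ce^{R^2}m(\tau)\qquad(1\le R\le\mu(\tau)).\tag{17}
$$

Let $B\ge M$, and suppose that $\varepsilon(\tau)\mu(\tau)^2\ge4B$ at arbitrarily large times $\tau$. At such a time set
$$R^2=B/\varepsilon(\tau),\qquad\tau_1=\tau+4R^2.$$
Then $1\le R\le\mu(\tau)/2$. If $\tau$ is large enough, (16) gives $\varepsilon(\tau_1)\ge\varepsilon(\tau)/2$. By (10) and Lemma 2,
$$
m(\tau_1)\le e^{-2R^2}m(\tau)+2\mu(\tau)^2\gamma(\mu(\tau))\le Ce^{-2R^2}.
$$
Applying (17) at $\tau_1$ yields
$$\varepsilon(\tau)/2\le C_1R^{-2}=C_1\varepsilon(\tau)/B,$$
with $C_1$ independent of $B$. This is false for $B>2C_1$. Hence $\varepsilon\asymp\mu^{-2}$.

Finally, (10) now shows that $X=1/\varepsilon$ satisfies $e^{-CX}\le X'\le e^{-cX}$ for large $\tau$. Integration gives $X\asymp\log\tau$. ∎

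Lemmas 1 and 3 prove the dichotomy in the Theorem.

## 5. The exact rate

For large $\tau$ define $\nu(\tau)\ge u_0$ by $g(\nu)=\varepsilon$, and write $L=\log\tau$. By Lemma 3, $\mu\asymp\nu\asymp\sqrt L$. Consequently $-g'\asymp L^{-3/2}$ on the closed interval between $\mu$ and $\nu$.

**Lemma 4.** *Suppose that $\mu^5e^{-\mu^2}=O(\tau^{-\beta})$ for some $\beta\in(0,1]$. Then*
$$
|\mu-\nu|\le CL^{5/2}\tau^{-\beta},\qquad0\le\nu'\le CL^{-1/2}\tau^{-\beta}.
$$

*Proof.* By (10), $m=O(\tau^{-\beta})$. Using (10) again, and (14) with $R=0$, we get
$$
0\le-\varepsilon'\le CL^{-2}\tau^{-\beta},\qquad v(\tau,0)=1+\varepsilon+O(\tau^{-\beta}).\tag{18}
$$
The bound on $\nu'=\varepsilon'/g'(\nu)$ follows.

**Step 1: an exact identity.** For $y\le0$ let $\psi(y)=-4D(y)$. Then
$$
0\le\psi\le\frac C{1+|y|},\qquad\psi(0)=0,\qquad\tfrac14\psi'+\tfrac y2\psi=-1.
$$
By (9) and integration by parts,
$$\int_{-\mu}^0\psi\,\mathcal Av\,dy=v(\tau,0)-2bD(\mu).$$
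Define $Z(\tau)=\int_{-\mu}^0(v-1)\psi\,dy$. The moving endpoint contributes $-4\mu'D(\mu)$ to $Z'$. Since $b+2\mu'=\mu$,
$$
Z'=v(\tau,0)-2\mu D(\mu)=g(\nu)-g(\mu)+O(\tau^{-\beta}).\tag{19}
$$

**Step 2: increments of $Z$.** Fix a large $\tau$. Set $h=L^3$ and $\omega=\mu(\tau+h)-\mu(\tau-2h)$. Consider
$$W(\sigma,y)=v(\sigma+h,y)-v(\sigma,y),\qquad\tau-2h\le\sigma\le\tau,\quad-\mu(\sigma)\le y\le0.$$
Because $\mu$ is nondecreasing, $W_\sigma=\mathcal AW$ in this region. On its parabolic boundary:

- at $y=-\mu(\sigma)$, we have $|W|\le C\sqrt L\,\omega$, by (13);
- at $y=0$, we have $|W|\le CL\tau^{-\beta}$, by (18);
- at $\sigma=\tau-2h$, we have $|W|\le M$.

On $y\le0$, the function $\chi(y)=2-y-e^y$ satisfies $1\le\chi\le2+|y|$ and
$$\mathcal A\chi\le-\tfrac14e^y-\tfrac12|y|\le-\tfrac14(1+|y|)\le-\tfrac18\chi .$$
The maximum principle therefore gives
$$
|W(\sigma,y)|\le C\sqrt L\,\omega+CL\tau^{-\beta}+Me^{-(\sigma-\tau+2h)/8}\chi(y).
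$$
For $\sigma\in\{\tau-h,\tau\}$ the last term is $O(1/\tau)$.

Integrate this bound against $\psi$. The remaining interval $[-\mu(\sigma+h),-\mu(\sigma)]$ contributes $O(\omega)$ to $Z(\sigma+h)$. We obtain
$$
|Z(\sigma+h)-Z(\sigma)|\le C(\log L)\big(\sqrt L\,\omega+L\tau^{-\beta}\big),\qquad\sigma\in\{\tau-h,\tau\}.\tag{20}
$$

**Step 3: from averages to point values.** The function $g(\mu(\cdot))$ is nonincreasing. Its value at $\tau$ thus lies between its averages over $[\tau,\tau+h]$ and $[\tau-h,\tau]$. On these intervals $g(\nu)=\varepsilon$ varies by $O(L\tau^{-\beta})$. Averaging (19) over each interval and using (20) gives
$$
|g(\mu(\tau))-g(\nu(\tau))|\le CL\tau^{-\beta}+CL^{-5/2}(\log L)\,\omega .
$$
So $q=|\mu-\nu|$ satisfies
$$q(\tau)\le CL^{5/2}\tau^{-\beta}+C\frac{\log L}{L}\,\omega.$$
The bound on $\nu'$ gives $\omega\le q(\tau+h)+q(\tau-2h)+CL^{5/2}\tau^{-\beta}$. Hence, for all large $\tau$,
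$$
q(\tau)\le CL^{5/2}\tau^{-\beta}+\frac12\sup_{|\sigma-\tau|\le2L^3}q(\sigma).
$$
Iterate this inequality $\lceil3L\rceil$ times. The total displacement in time is $O(L^4)$, so all times involved lie in $[\tau/2,2\tau]$, where $q\le C\sqrt L$. Since $2^{-3L}\le\tau^{-2}$, we conclude that $q(\tau)\le CL^{5/2}\tau^{-\beta}$. ∎

**Proof of (a).** Under the hypothesis of Lemma 4, the definition of $\Theta$ and (10) give
$$
\frac d{d\tau}\Theta(\nu)=-2\sqrt\pi\,\frac{e^{\nu^2}}{\nu}\,\varepsilon'=\frac\mu\nu e^{\nu^2-\mu^2}=1+O(L^3\tau^{-\beta}).\tag{21}
$$
By Lemma 3, that hypothesis holds for some $\beta>0$. Therefore $\Theta(\nu)\sim\tau$ and $\mu^2-\nu^2\to0$. By (2),
$$\mu^5e^{-\mu^2}\sim\nu^5e^{-\nu^2}\sim\sqrt\pi/\tau.$$
So the hypothesis holds with $\beta=1$.

Integrating (21) now gives $\Theta(\nu)=\tau+O(L^4)$. By (2) and Lemma 4,
$$
\mu^2=\nu^2+O(L^3/\tau)=\Lambda(\tau)^2+O(L^4/\tau).
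$$
This is the assertion about $s$.

Next, monotonicity gives $b(\tau)\ge\int_{\tau-1}^\tau b=\int_{\tau-1}^\tau(\mu-2\mu')$. Using Lemma 4 once more,
$$
0\le\mu(\tau)-b(\tau)\le3\big(\mu(\tau)-\mu(\tau-1)\big)\le CL^{5/2}/\tau .
$$
Thus $b^2=\Lambda(\tau)^2+O(L^4/\tau)$. The monotonicity of $b$ was proved in Lemma 2. ∎

**Proof of (d).** The scaling $n\mapsto\kappa n(\kappa^2t,\kappa x)$ preserves (1) and the mass. It replaces $b(\tau)$ by $b(\tau-2\log\kappa)$. If $G$ existed, we would have $b(\tau+1)^2-b(\tau)^2=o(1/\tau)$. Summation would give $b(j)^2=o(\log j)$ along the integers, contradicting (a). ∎

## 6. The profile

The function $S$ is exactly the heat potential in (5) generated by the velocity $\lambda/\sqrt{T-t}$ acting since time $-\infty$.

**Lemma 5.** *For $r,x,\lambda>0$,*
$$
\int_r^\infty\frac\lambda{\sqrt\rho}\,K\big(\rho-r,\;x+2\lambda(\sqrt\rho-\sqrt r)\big)\,d\rho=S(r,x;\lambda).\tag{22}
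$$

*Proof.* Put $y=x/(2\sqrt r)-\lambda>-\lambda$ and $\rho=rp^2$. The integral becomes
$$
\frac\lambda{\sqrt{\pi r}}\int_1^\infty\frac{y+\lambda p}{(p^2-1)^{3/2}}\exp\Big(-\frac{(y+\lambda p)^2}{p^2-1}\Big)dp .
$$
The variable $u=(yp+\lambda)/\sqrt{p^2-1}$ decreases from $+\infty$ to $y$, and
$$
\frac{du}{dp}=-\frac{y+\lambda p}{(p^2-1)^{3/2}},\qquad\frac{(y+\lambda p)^2}{p^2-1}=u^2+\lambda^2-y^2 .
$$
The integral therefore equals $\lambda(\pi r)^{-1/2}e^{y^2-\lambda^2}\int_y^\infty e^{-u^2}du=S(r,x;\lambda)$. ∎

**Proof of (b).** By continuity we may assume $x>0$. Let $r+x^2=e^{-\ell}$ with $\ell$ large, and set
$$\lambda=\Lambda(\ell),\qquad\delta=\ell^{-1}\log^3\ell,\qquad\rho_\pm=\ell^{\pm8}e^{-\ell}.$$
Formula (5) reads
$$
n(t,x)=O(1)+\int_r^Ta(T-\rho)K(\rho-r,d(\rho))\,d\rho,\qquad d(\rho)=x+\int_r^\rho a(T-\rho')\,d\rho'.\tag{23}
$$
Since $F(y)\ge c/(1+y_+)$, the asymptotics (2) give
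$$S(r,x;\lambda)\ge c\lambda e^{-\lambda^2}e^{\ell/2}\ge c\lambda^{-4}\ell^{-1}e^{\ell/2}.$$
Call a quantity *negligible* if it is $O(\lambda\ell^{-4}e^{\ell/2})$. Every negligible quantity is $O(S/\ell)$. The term $O(1)$ in (23) is negligible.

*The tails.* We use the bound $K(\theta,d)\le C\min(\theta^{-1},d^{-2})$.

For $\rho\ge\rho_+$ we have $\rho-r\ge\rho/2$, and $a(T-\rho)\le C\lambda\rho^{-1/2}$ by (a). This range contributes $O(\lambda\rho_+^{-1/2})$, which is negligible.

The range $r<\rho<\rho_-$ occurs only if $x^2\ge e^{-\ell}/2$. In that case (a) gives
$$
\int_0^{\rho_-}a(T-\rho)\,d\rho+2\lambda\sqrt{\rho_-}\le C\lambda\ell^{-4}e^{-\ell/2}\le\delta x.\tag{24}
$$
Since $K\le Cx^{-2}$, this range is negligible too.

The same estimates apply to both tails of (22), also when $(x,\lambda)$ is replaced by $(\kappa x,\kappa\lambda)$ with $\frac12\le\kappa\le2$.

*The main range.* Let $\max(r,\rho_-)\le\rho\le\rho_+$, and put $d_0(\rho)=x+2\lambda(\sqrt\rho-\sqrt r)$. By (a), (2) and (24),
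$$
a(T-\rho)=\frac\lambda{\sqrt\rho}\,(1+O(\delta)),\qquad\kappa_-d_0\le d\le\kappa_+d_0,\qquad\kappa_\pm=1\pm C\delta .
$$
Since $K(\theta,d)/d$ is decreasing in $d>0$,
$$
(1-C\delta)K(\theta,\kappa_+d_0)\le K(\theta,d)\le(1+C\delta)K(\theta,\kappa_-d_0).
$$
Multiplying $d_0$ by $\kappa$ amounts to replacing $(x,\lambda)$ by $(\kappa x,\kappa\lambda)$. So Lemma 5 gives, up to negligible terms,
$$
(1-C\delta)\,S(r,\kappa_+x;\kappa_+\lambda)\le n(t,x)\le(1+C\delta)\,S(r,\kappa_-x;\kappa_-\lambda).\tag{25}
$$

With $y=x/(2\sqrt r)-\lambda\ge-\lambda$, we have
$$S(r,\kappa x;\kappa\lambda)=\frac{\kappa\lambda}{2\sqrt r}\,e^{-\kappa^2\lambda^2}F(\kappa y).$$
Also $|uF'(u)/F(u)|\le C(1+u_-^2)$ on $\mathbb R$. For $u\le0$ this follows from $F'=2uF-2/\sqrt\pi$ and $F\ge1$. For $u\geq0$ it follows from the limit $uF'/F\to-1$ at $+\infty$.

Hence $|\partial_\kappa\log S(r,\kappa x;\kappa\lambda)|\le C\lambda^2$ for $\frac12\le\kappa\le2$. Both bounds in (25) therefore equal $S(r,x;\lambda)(1+O(\delta\lambda^2))$. Since $\delta\lambda^2=O(\ell^{-1}\log^4\ell)$, this proves (b). ∎

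**Proof of (c).** Let $r\to0$ in (b), using $F(y)\sim1/(\sqrt\pi y)$ as $y\to+\infty$. With $\ell=2|\log x|$ we obtain the refined final profile
$$
n_*(x)=\frac{\Lambda(\ell)e^{-\Lambda(\ell)^2}}{\sqrt\pi\,x}\Big(1+O\Big(\frac{\log^4\ell}\ell\Big)\Big).
$$
By (2), this is asymptotic to $1/(x\ell\log^2\ell)$, as claimed.

On the fixed half-line $z>s_*$, the function $V$ is a bounded solution of the heat equation. Its boundary value $V(t,s_*)=v(\tau,0)$ tends to $1$ as $t\to T$, by (18) and Lemma 3. Boundary continuity for the Dirichlet problem gives $V(T,s_*+)=1$. Formula (4) gives $V(T,\infty)=M$. Thus $\int_0^\infty n_*=M-1$.

Finally, by (11), the function
$$n(t,x)-ae^{-ax-Cx^2}\mathbf 1_{\{x\le1\}}$$
is nonnegative. It converges pointwise to $n_*$ on $x>0$, and its integral tends to $M-1$. By Scheffé's lemma it converges to $n_*$ in $L^1$. Since $a\to\infty$, the subtracted term differs from $ae^{-ax}$ by $o(1)$ in $L^1$. This completes the proof of the Theorem. ∎
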